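\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,bbm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ee}{\bm{e}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\udf}{\bm{\varphi_u}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\spn}{span}
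\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ave}{Ave}

\begin{document}

\title[Bidemocratic bases and the isomorphic hierarchy]{Bidemocratic bases and the isomorphic hierarchy of greedy-type bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bidemocratic basis may fail to be quasi-greedy. We show that this failure can be a property of the space, which no change of basis repairs: there is a twisted Hilbert space with a bidemocratic Schauder basis none of whose infinite-dimensional complemented subspaces has a quasi-greedy basis. For spaces, the implication turns out to run in the opposite direction. A Banach space of nontrivial type has a bidemocratic basis if and only if it has a truncation quasi-greedy one, and in particular whenever it has a quasi-greedy one. We also construct a superreflexive space with a quasi-greedy Schauder basis and no almost greedy basis. These results determine all the implications between the existence of greedy, almost greedy, quasi-greedy, truncation quasi-greedy and bidemocratic bases in spaces of nontrivial type.
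\end{abstract}

\maketitle

\section{Introduction and background}\noindent
Let $\XX$ be a separable infinite-dimensional real Banach space. A \emph{system} in $\XX$ will be a biorthogonal sequence $(\xx_n,\xx_n^*)_{n=1}^\infty$ in $\XX\times\XX^*$ whose vectors and functionals are both bounded in norm. We call it a \emph{basis} if the vectors span a dense subspace, and a \emph{total} basis if, in addition, the functionals separate points. Bases are not assumed to be Schauder bases unless we say so. For a finite set $A\subseteq\NN$ and signs $\varepsilon=(\varepsilon_n)_{n\in A}$ we write $\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n$ and $\Ind^*_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx^*_n$, omitting $\varepsilon$ when all the signs are positive. The \emph{fundamental function} of the system and its dual are
\[
\udf(m)=\sup_{|A|\le m,\,\varepsilon}\norm{\Ind_{\varepsilon,A}}_{\XX},\qquad
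\udf^*(m)=\sup_{|A|\le m,\,\varepsilon}\norm{\Ind^*_{\varepsilon,A}}_{\XX^*}.
\]
Their product is at least $m$. The system is \emph{bidemocratic} if the product is at most a constant times $m$.

A finite set $A$ is a \emph{greedy set} of $f\in\XX$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ for all $n\in A$ and $k\notin A$. A basis is \emph{quasi-greedy} if there is $C$ such that $\norm{\sum_{n\in A}\xx_n^*(f)\xx_n}\le C\norm{f}$ for all such $f$ and $A$. It is \emph{democratic} if $\norm{\Ind_A}\le C\norm{\Ind_B}$ whenever $|A|\le|B|$. The \emph{greedy} bases are the unconditional democratic ones \cite{KT}, and the \emph{almost greedy} bases are the quasi-greedy democratic ones \cite{DKKT}. Finally, a basis is \emph{truncation quasi-greedy} if there is $C$ such that, for $f\in\XX$ and $A$ finite,
\begin{equation}\label{eq:TQG}
\norm{\sum_{n\in A}a_n\xx_n}\le C\norm{f}\quad\text{whenever}\quad \max_{n\in A}|a_n|\le\min_{n\in A}|\xx_n^*(f)|.
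\end{equation}
This agrees with the usual definition by \cite[Lemma 2.3]{AABBL}. Both quasi-greedy bases and bidemocratic bases satisfy \eqref{eq:TQG}; see \cite[Theorem 4.13 and Proposition 5.7]{AABW}.

Bidemocracy was introduced by Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT} to study duality. Albiac, Ansorena, Berasategui, Bern\'a and Lassalle \cite{AABBL} compared it with the other greedy-type properties, and their main discovery was that it does not imply quasi-greediness. They found counterexamples in $\ell_p$, $1<p<\infty$, and a Schauder counterexample in a space built for the purpose; see \cite{AAB} for later ones. Such examples show that a given basis is unsuitable for the greedy algorithm, but a better one may be available. In $\ell_p$ there are the unit vectors. The space that carries the Schauder counterexample contains a complemented copy of $\ell_p$ (cf.\ \cite[Remark 3.19]{AABBL}), so it has an almost greedy basis by \cite{DKK}. This leaves open the isomorphic form of the problem: \emph{does a Banach space with a bidemocratic basis have a quasi-greedy basis?}

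Questions of this kind are harder, because good bases exist under mild hypotheses. Wojtaszczyk \cite{Woj} built quasi-greedy bases in spaces with a suitable Schauder basis and a complemented copy of $\ell_2$. Dilworth, Kalton and Kutzarova \cite{DKK} obtained an almost greedy basis in every space that has a Schauder basis and a complemented subspace of finite cotype with a symmetric basis; see also \cite{AABeW} and the survey \cite{AAT}. In the negative direction, it is shown in \cite{DKK} that $C[0,1]$ and the disc algebra have no quasi-greedy Schauder basis, and that the original Tsirelson space has no almost greedy one. These obstructions come from Grothendieck's theorem and from $c_0$ spreading models, and neither is present in spaces of nontrivial type.

In this paper we compare the classes of spaces that carry each kind of basis. For spaces of nontrivial type the outcome is
\begin{multline}\label{eq:map}
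\text{greedy}\Longrightarrow\text{almost greedy}\Longrightarrow\text{quasi-greedy}\\
\Longrightarrow\text{truncation quasi-greedy}\Longleftrightarrow\text{bidemocratic},
\end{multline}
where each term means that the space has a basis of that kind, and none of the three one-way arrows can be reversed. The one-way arrows, and the strictness of the first, were known.

The equivalence in \eqref{eq:map} is proved in Section~\ref{sect:positive}. We show there that, apart from two extreme cases, one bidemocratic system anywhere in a space is enough to produce a bidemocratic basis. In Section~\ref{sect:twisted} we construct two twisted sums. In Section~\ref{sect:noQG} we prove our main result, Theorem~\ref{thm:main}: the first of them, a twisted Hilbert space, has a bidemocratic Schauder basis and no quasi-greedy basis. In Section~\ref{sect:noAG} we show that the second has a quasi-greedy Schauder basis and no almost greedy basis. Both negative statements cover bases that are not Schauder, and they hold for every infinite-dimensional complemented subspace.

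We refer to \cite{LT} for type, cotype and Orlicz spaces. The symbols $\lesssim$ and $\approx$ denote inequality and equality up to constants, and $\Ave$ is the average over all choices of signs. When $(\yy_n)$ is a basis of the range of a bounded projection $P$ on $\XX$, we regard its functionals as elements of $\XX^*$ by composing them with $P$.

Two elementary facts will be used repeatedly. First, by convexity, every system satisfies
\begin{equation}\label{eq:convex}
\norm{\sum_n c_n\xx_n}\le\udf(m)\quad\text{if } c\in c_{00},\ \norm{c}_\infty\le1,\ \norm{c}_1\le m.
\end{equation}
In particular $\udf(m)/m$ is non-increasing. Second, \eqref{eq:TQG} gives $\norm{\Ind_{\varepsilon,A}}\lesssim\norm{\Ind_{\varepsilon',B}}$ for $A\subseteq B$ and arbitrary signs. Hence a truncation quasi-greedy basis of a space of cotype $q<\infty$ satisfies
\begin{equation}\label{eq:cotype}
\norm{\Ind_{\varepsilon,A}}\gtrsim|A|^{1/q}.
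\end{equation}

\section{From bidemocratic systems to bidemocratic bases}\label{sect:positive}\noindent
The vectors of a system may span a very small part of the space. Our first theorem says that this is irrelevant to the existence of bidemocratic bases.

\begin{theorem}\label{thm:system}
Suppose that $\XX$ contains a bidemocratic system for which $\udf$ and $\udf^*$ are unbounded. Then $\XX$ has a total bidemocratic basis whose fundamental function is equivalent to $\udf$.
\end{theorem}

We will complete the system and then spread each added vector over many of the original ones. This strategy is due to Ovsepian and Pe{\l}czy\'nski \cite{OP}, and versions of it appear in \cite{Woj,DKK}. To keep control of both fundamental functions we implement it by a cyclic shift of averages.

Consider a biorthogonal family made of a bidemocratic system $(\xx_n,\xx_n^*)_{n=1}^\infty$, with $\udf$ and $\udf^*$ unbounded, and of further pairs $(\uu_j,\uu_j^*)_{j=1}^\infty$, which need not be bounded. Fix $\varphi\approx\udf$ such that $\varphi(1)=1$ and both $\varphi$ and $\varphi^*(m)=m/\varphi(m)$ are non-decreasing. Then $\varphi^*\approx\udf^*$. Given integers $l_j\ge0$, pick pairwise disjoint sets $B_{j,s}\subseteq\NN$ with $|B_{j,s}|=2^s$, for $j\in\NN$ and $0\le s\le l_j$, and put
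\[
\vv_{j,s}=\frac{\Ind_{B_{j,s}}}{\varphi(2^s)},\quad
\vv^*_{j,s}=\frac{\Ind^*_{B_{j,s}}}{\varphi^*(2^s)},\quad
\vv_{j,l_j+1}=\uu_j,\quad \vv^*_{j,l_j+1}=\uu_j^*.
\]
The \emph{shifted family} is obtained as follows. We replace $(\uu_j,\uu_j^*)$ with $(\vv_{j,0},\vv^*_{j,0})$. For $n\in B_{j,s}$ we replace $(\xx_n,\xx_n^*)$ with
\[
\left(\xx_n+\frac{\vv_{j,s+1}-\vv_{j,s}}{\varphi^*(2^s)},\ \ \xx_n^*+\frac{\vv^*_{j,s+1}-\vv^*_{j,s}}{\varphi(2^s)}\right).
\]
The remaining pairs are left unchanged.

On the span of $\uu_j$ and $\{\xx_n\colon n\in\bigcup_sB_{j,s}\}$, let $T_j$ be the operator that fixes $\bigcap_{s=0}^{l_j+1}\ker\vv^*_{j,s}$ and performs the cycle
\[
\vv_{j,0}\mapsto\vv_{j,1}\mapsto\dots\mapsto\vv_{j,l_j+1}\mapsto\vv_{j,0}.
\]
The new vectors are the images of the old ones under $T_j$, and the new functionals are the images of the old ones under $(T_j^{-1})^*$. So the shifted family is biorthogonal, and neither the span of the vectors nor that of the functionals has changed.

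\begin{lemma}\label{lem:shift}
Put $N_j=2^{l_j}$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item If $\norm{\uu_j}\le\varphi^*(N_j)$ and $\norm{\uu_j^*}\le\varphi(N_j)$ for all $j$, the shifted family is bounded.
\item Suppose that $(\uu_j)$ and $(\uu_j^*)$ are bounded, and that $\varphi(N_{j+1})\ge2\varphi(N_j)$ and $\varphi^*(N_{j+1})\ge2\varphi^*(N_j)$ for all $j$. Then the shifted family is bidemocratic, with fundamental function equivalent to $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\vv_{j,s}$ and $\vv^*_{j,s}$ are uniformly bounded for $s\le l_j$.

To prove (ii), note that $\vv_{j,s}/\varphi^*(2^s)=2^{-s}\Ind_{B_{j,s}}$. Also, if $s<l_j$, then $\vv_{j,s+1}/\varphi^*(2^s)$ is $\Ind_{B_{j,s+1}}$ times a number in $(0,2^{-s}]$. Therefore a signed sum of at most $m$ new vectors has the form $\sum_nc_n\xx_n+\sum_jb_j\uu_j$, where
\[
\norm{c}_\infty\le4,\qquad\norm{c}_1\le4m,\qquad|b_j|\le\frac{\min\{m,N_j\}}{\varphi^*(N_j)}.
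\]
By \eqref{eq:convex} the first sum has norm at most $4\udf(m)$. For the second,
\[
\sum_j|b_j|\le\sum_{N_j\le m}\varphi(N_j)+\sum_{N_j>m}\frac{m}{\varphi^*(N_j)}\le4\varphi(m).
\]
Exchanging the roles of $\varphi$ and $\varphi^*$, we bound the signed sums of at most $m$ new functionals by a constant times $\varphi^*(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Let $(\xx_n,\xx_n^*)$ be the given system. Both $\udf(m)/m$ and $\udf^*(m)/m$ tend to zero, so $(\xx_n)$ and $(\xx_n^*)$ are weakly null. Fix a dense sequence $(w_k)$ in $\XX$ and a sequence $(w_k^*)$ in $\XX^*$ that separates points. We build a biorthogonal family one pair at a time. At each moment $P$ denotes the finite-rank projection determined by the pairs already chosen. The $k$th round has three steps.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $u=(I-P)w_k\neq0$, pick $g^*\in\XX^*$ with $g^*(u)=1$ and add the pair $(u,g^*\circ(I-P))$.
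\item If $u^*=w_k^*\circ(I-P)\ne0$, pick $g\in\XX$ with $u^*(g)=1$ and add the pair $((I-P)g,u^*)$.
\item Add the pair
\[
\left((I-P)\xx_n,\ \frac{\xx_n^*\circ(I-P)}{\xx_n^*((I-P)\xx_n)}\right),
\]
where $n$ is a new index, so large that the two entries are within $2^{-k}$ of $\xx_n$ and $\xx_n^*$. This is possible since $\norm{P\xx_n}\to0$ and $\norm{P^*\xx_n^*}\to0$.
\end{enumerate}
The vectors of the resulting family span a dense subspace, and its functionals separate points. The pairs added in the third steps form a system whose two fundamental functions are at most $\udf+1$ and $\udf^*+1$. So every infinite part of that system is bidemocratic, with fundamental function equivalent to $\udf$.

Split that system into three infinite parts. Let the first part, together with the pairs added in steps (1) and (2), play the role of $(\uu_j,\uu_j^*)$, and shift using the second part. By Lemma~\ref{lem:shift}(i) the outcome is bounded if the integers $l_j$ are large enough. Now let this outcome play the role of $(\uu_j,\uu_j^*)$, and shift using the third part as in Lemma~\ref{lem:shift}(ii).
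\end{proof}

The next result supplies bidemocratic systems. Its proof combines Ramsey's theorem with the argument of \cite[Propositions 4.1 and 4.4]{DKKT}. The point is that the functionals are estimated on the whole space.

\begin{proposition}\label{prop:subsequence}
Let $(\xx_n,\xx_n^*)_{n=1}^\infty$ be a truncation quasi-greedy basis of a space $\XX$ of nontrivial type. Every infinite subset of $\NN$ contains an infinite set $M$ such that $(\xx_n,\xx_n^*)_{n\in M}$ is a bidemocratic system in $\XX$. If the basis is democratic, it is itself bidemocratic.
\end{proposition}

\begin{proof}
The space has type $p>1$ and cotype $q<\infty$. By Ramsey's theorem and a diagonal argument, the given set contains $M=\{n_1<n_2<\cdots\}$ such that, for some numbers $\sigma(m)$,
\[
\sigma(m)\le\norm{\Ind_A}\le2\sigma(m)\quad\text{if } A\subseteq\{n_k,n_{k+1},\dots\},\ |A|=m\le2^k.
\]
From \eqref{eq:TQG} and \eqref{eq:cotype} we get $\sigma(m)\gtrsim m^{1/q}$, and $\sigma(l)\lesssim\sigma(m)$ for $l\le m$. Applying the type inequality to $\lceil m/l\rceil$ disjoint sets of cardinality $l$, far out in $M$, gives
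\begin{equation}\label{eq:URP}
\sigma(m)\lesssim(m/l)^{1/p}\sigma(l),\qquad l\le m.
\end{equation}
Let $A\subseteq M$ with $|A|=m\ge2$. Deleting its first $\lceil\log_2m\rceil-1$ elements leaves a set $A'$ with $|A'|\ge m/2$ and $\norm{\Ind_{A'}}\approx\sigma(|A'|)\approx\sigma(m)$. Since $\log m\lesssim\sigma(m)$, we obtain
\begin{equation}\label{eq:dem}
\norm{\Ind_{\varepsilon,A}}\approx\sigma(|A|)
\end{equation}
for all finite nonempty $A\subseteq M$ and all signs. If $\norm{f}\le1$, then by \eqref{eq:TQG} and \eqref{eq:dem} the $l$th largest of the numbers $|\xx_n^*(f)|$, $n\in A$, is at most a constant times $1/\sigma(l)$. By \eqref{eq:URP},
\[
|\Ind^*_{\varepsilon,A}(f)|\lesssim\sum_{l=1}^m\frac1{\sigma(l)}\lesssim\frac{1}{\sigma(m)}\sum_{l=1}^m\left(\frac ml\right)^{1/p}\lesssim\frac m{\sigma(m)}.
\]
If the basis is democratic, then \eqref{eq:dem}, and so the last estimate, holds for all finite $A\subseteq\NN$.
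\end{proof}

\begin{corollary}\label{cor:equiv}
For a space $\XX$ of nontrivial type the following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\XX$ has a bidemocratic basis.
\item $\XX$ has a truncation quasi-greedy basis.
\item Some infinite-dimensional complemented subspace of $\XX$ has a truncation quasi-greedy basis.
\item $\XX$ contains a bidemocratic system.
\end{enumerate}
In that case the basis in \textup{(i)} can be chosen total.
\end{corollary}

\begin{proof}
We know that (i) implies (ii), which implies (iii). Proposition~\ref{prop:subsequence} shows that (iii) implies (iv). For any system in $\XX$, finite cotype makes $\udf$ unbounded. If $\udf^*$ were bounded we would have $\norm{\Ind_{\varepsilon,A}}\gtrsim|A|$ for all signs, which nontrivial type forbids. So Theorem~\ref{thm:system} shows that (iv) implies (i).
\end{proof}

\begin{remark}
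The unboundedness assumption in Theorem~\ref{thm:system} cannot be omitted. A complemented copy of $c_0$ provides a bidemocratic system in $C[0,1]$, and this space has no bidemocratic basis by \cite[Theorem 3.11]{AABBL}.
\end{remark}

\section{Building twisted sums from level sets}\label{sect:twisted}\noindent
In view of \cite{DKK}, our examples cannot have complemented subspaces with a symmetric basis. Kalton and Peck \cite{KP} achieved this by twisting $\ell_2$ with the map $z\mapsto z\log(\norm{z}_2/|z|)$. Their space has no bidemocratic basis (Remark~\ref{rem:KP}). We will apply their formula to the level sets of a vector instead of its coordinates, so that vectors of constant modulus are not twisted. The maps we obtain are centralizers in the sense of Kalton \cite{Kalton}. They are coarse relatives of those that arise from interpolating Lorentz spaces \cite{CCK}.

Define $d_1=1$ and $d_{i+1}=d_i+4^{D_i+1}$, where $D_i=2(d_1+\dots+d_i)$. All our sequences are indexed by
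\[
\Gamma=\bigcup_{i=1}^\infty\Gamma_i,\qquad\Gamma_i=\{i\}\times\{1,\dots,d_i\}.
\]
We write $\ee_\gamma$ for the unit vectors, $\langle\cdot,\cdot\rangle$ for the usual pairing, $\chi_B$ for the indicator function of $B\subseteq\Gamma$, and $P_i$ for multiplication by $\chi_{\Gamma_i}$. Let $S$ be the isometry of $\ell_2$ given by $S\ee_{(i,n)}=\ee_{(i+1,n)}$.

The \emph{level} of a real number $t\ne0$ is
\[
\kappa(t)=\min\{j\in\NN\colon|t|>2^{-j^2}\}.
\]
Given a sequence $z$, let $z^{(j)}$ be its restriction to the coordinates of level $j$, and put
\[
\rho_\alpha(z)=\sum_{j=1}^\infty j^{2\alpha}\Vert z^{(j)}\Vert_2^2,\qquad\alpha\in\{-1,0,1\}.
\]
Let $E_0=\ell_2$, let $E_1$ be the Orlicz sequence space of a function equivalent at zero to $t^2\log(1/t)$, and let $E_{-1}=E_1^*$. The latter is the Orlicz space of $t^2/\log(1/t)$, and $E_1\subseteq E_0\subseteq E_{-1}$. These spaces are superreflexive. Moreover, $E_0$ and $E_1$ are $2$-concave, so they have cotype $2$.

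Since $\kappa(t)^2\approx1+\log^+(1/|t|)$, a set is bounded in $E_\alpha$ if and only if $\rho_\alpha$ is bounded on it, and $\norm{z}_{E_\alpha}\to0$ if and only if $\rho_\alpha(z)\to0$. In particular $\rho_\alpha\approx1$ on the unit sphere of $E_\alpha$. From now on $\alpha\in\{0,1\}$ and $E=E_\alpha$.

\begin{definition}
Two homogeneous maps $\Omega,\Omega'\colon c_{00}\to c_{00}$ form an \emph{adjoint pair} on $E$ if
\[
|\langle\Omega z,\xi\rangle-\langle z,\Omega'\xi\rangle|\lesssim\norm{z}_E\norm{\xi}_E,\qquad z,\xi\in c_{00}.
\]
We call $\Omega$ \emph{symmetric} if $(\Omega,\Omega)$ is an adjoint pair and $\supp(\Omega z)\subseteq\supp(z)$ for all $z$.
\end{definition}

A symmetric map $\Omega$ satisfies
\begin{equation}\label{eq:commute}
\norm{\chi_B\,\Omega z-\Omega(\chi_Bz)}_{E^*}\lesssim\norm{z}_E,\qquad z\in c_{00},\ B\subseteq\Gamma.
\end{equation}
Indeed, the vector on the left is supported on $B$. If $\xi\in c_{00}$ is supported on $B$, then both $\langle\Omega z,\xi\rangle$ and $\langle\Omega(\chi_Bz),\xi\rangle$ differ from $\langle z,\Omega\xi\rangle$ by at most a constant times $\norm{z}_E\norm{\xi}_E$.

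The following lemma is the standard construction of a twisted sum and its dual (cf.\ \cite{KP}).

\begin{lemma}\label{lem:twisted}
Let $(\Omega,\Omega')$ be an adjoint pair on $E$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item The expression
\[
|(x,z)|_\Omega=\norm{x-\Omega z}_{E^*}+\norm{z}_E
\]
is equivalent to a norm on $c_{00}\times c_{00}$. We denote the completion by $\XX(\Omega)$.
\item The map $Q(x,z)=z$ extends to a bounded surjection from $\XX(\Omega)$ onto $E$. Its kernel is the closure of $c_{00}\times\{0\}$, which is isomorphic to $E^*$. The space $\XX(\Omega)$ is superreflexive.
\item The pairing $[(x,z),(\eta,\xi)]=\langle x,\xi\rangle-\langle z,\eta\rangle$ identifies $\XX(\Omega)^*$ with $\XX(\Omega')$. If $Q$ also denotes the surjection of $\XX(\Omega')$ onto $E$, then $\norm{g|_{\ker Q}}\approx\norm{Qg}_E$ for $g\in\XX(\Omega)^*$.
\end{enumerate}
\end{lemma}

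\begin{proof}
For $f=(x,z)$ and $g=(\eta,\xi)$ we have
\[
[f,g]=\langle x-\Omega z,\xi\rangle-\langle z,\eta-\Omega'\xi\rangle+\bigl(\langle\Omega z,\xi\rangle-\langle z,\Omega'\xi\rangle\bigr),
\]
so $|[f,g]|\lesssim|f|_\Omega|g|_{\Omega'}$. Put $\norm{f}=\sup\{|[f,g]|\colon|g|_{\Omega'}\le1\}$. Testing with $g=(\eta,0)$ gives $\norm{z}_E\le\norm{f}$. Testing with $g=(\Omega'\xi,\xi)$ gives $\norm{x-\Omega z}_{E^*}\lesssim\norm{f}+\norm{z}_E$. This proves (i).

Let $\YY$ be the closure of $c_{00}\times\{0\}$. Since $|(\Omega z,z)|_\Omega=\norm{z}_E$, we have $\dist(f,\YY)\approx\norm{Qf}_E$ on a dense subspace, hence everywhere. As $Q$ has dense range, it induces an isomorphism from $\XX(\Omega)/\YY$ onto $E$. A space is superreflexive if a subspace and the corresponding quotient are \cite{ELP}, and (ii) follows.

Exchanging $\Omega$ and $\Omega'$ in the first paragraph, we see that the pairing embeds $\XX(\Omega')$ isomorphically in $\XX(\Omega)^*$. The range is norming, so by reflexivity it is the whole dual. The last assertion follows from $[(x,0),g]=\langle x,Qg\rangle$.
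\end{proof}

For $z\in c_{00}$ with $\norm{z}_{E_\alpha}=1$ we define
\begin{equation}\label{eq:L}
L_\alpha z=\sum_jj^{2\alpha}\log\left(\frac1{a_j}\right)z^{(j)},\qquad\text{where } a_j=j^\alpha\Vert z^{(j)}\Vert_2,
\end{equation}
and we extend $L_\alpha$ to $c_{00}$ by homogeneity. We also set
\[
\widetilde Lz=L_0z-\sum_iL_0(P_iz),\qquad\KK z=\sum_i\log\left(\frac{\norm{z}_2}{\norm{P_iz}_2}\right)P_iz.
\]
Here and below, terms with a zero factor are omitted.

\begin{lemma}\label{lem:near}
Let $(a_j)$ and $(b_l)$ be nonnegative sequences of $\ell_2$-norm at most $D$, and let $0\le c_{jl}\le(jl)^{-\alpha}a_jb_l$. Then
\[
\sum_{|j-l|\le1}c_{jl}\left|j^{2\alpha}\log a_j-l^{2\alpha}\log b_l\right|
\]
is bounded by a constant that depends only on $D$.
\end{lemma}

\begin{proof}
If $|j-l|\le1$, both $(j/l)^\alpha$ and $(l/j)^\alpha$ are within $2/j$ of $1$. So the general term is at most
\[
a_jb_l\left|\log\frac{a_j}{b_l}\right|+\frac2j\,a_jb_l\bigl(|\log a_j|+|\log b_l|\bigr)\lesssim a_j^2+b_l^2+\frac{a_j+b_l}{j}.
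\]
We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:symmetric}
The map $L_\alpha$ is symmetric on $E_\alpha$, and $\widetilde L$ and $\KK$ are symmetric on $\ell_2$. Moreover,
\[
\Omega_0=2\widetilde L+S\KK\quad\text{and}\quad\Omega_0'=2\widetilde L+S^*\KK
\]
form an adjoint pair on $\ell_2$.
\end{lemma}

\begin{proof}
Let $z,\xi\in c_{00}$ have norm one in $E_\alpha$, and let $(a_j)$ and $(b_l)$ be the numbers attached to them in \eqref{eq:L}. Let $c_{jl}$ be the sum of $|z(\gamma)\xi(\gamma)|$ over those $\gamma$ at which $z$ has level $j$ and $\xi$ has level $l$. Then $c_{jl}\le(jl)^{-\alpha}a_jb_l$, and
\[
|\langle L_\alpha z,\xi\rangle-\langle z,L_\alpha\xi\rangle|\le\sum_{j,l}c_{jl}\left|j^{2\alpha}\log a_j-l^{2\alpha}\log b_l\right|.
\]
Lemma~\ref{lem:near} controls the terms with $|j-l|\le1$. If $l\ge j+2$, the coordinates that contribute to $c_{jl}$ satisfy
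\[
|\xi(\gamma)|\le2^{j^2-(l-1)^2}|z(\gamma)|\le2^{-l}|z(\gamma)|.
\]
Thus $c_{jl}\lesssim2^{-l}$, and so $c_{jl}\lesssim2^{-l/2}(a_jb_l)^{1/2}$. The corresponding term is therefore at most a constant times $l^22^{-l/2}$, which is summable over the pairs $j<l$. The terms with $j\ge l+2$ are handled in the same way. Hence $L_\alpha$ is symmetric.

The symmetry of $\widetilde L$ follows, because $\sum_i\norm{P_iz}_2\norm{P_i\xi}_2\le\norm{z}_2\norm{\xi}_2$. That of $\KK$ follows from the inequality $ab|\log(a/b)|\le a^2+b^2$, applied with $a=\norm{P_iz}_2$ and $b=\norm{P_i\xi}_2$ for unit vectors $z$ and $\xi$. Finally, $S\KK=\KK S$, so
\[
\langle S\KK z,\xi\rangle-\langle z,S^*\KK\xi\rangle=\langle\KK Sz,\xi\rangle-\langle Sz,\KK\xi\rangle,
\]
and the last assertion is a consequence of the symmetry of $\KK$ and $\widetilde L$.
\end{proof}

Our two examples are
\[
\XX_0=\XX(\Omega_0)\ \text{ with } E=\ell_2,\qquad\XX_1=\XX(L_1)\ \text{ with } E=E_1.
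\]
By Lemma~\ref{lem:twisted}, $\XX_0^*=\XX(\Omega_0')$ and $\XX_1^*=\XX_1$. Both $\XX_0$ and $\XX_0^*$ are \emph{twisted Hilbert spaces}, that is, they have a subspace isomorphic to $\ell_2$ with quotient isomorphic to $\ell_2$. We record two consequences of the definitions:
\begin{gather}
\widetilde Lz=\KK z=0\quad\text{if $z$ is supported on a single set $\Gamma_i$},\label{eq:block}\\
\widetilde Lz=0\quad\text{if $|z|$ is constant on its support}.\label{eq:constant}
\end{gather}

In contrast, the twisting is strong on sums of vectors that live at different levels. We say that finitely supported norm-one vectors $z_1,\dots,z_m$ of $E$ are \emph{separated} if
\begin{itemize}[leftmargin=*]
\item no set $\Gamma_i$ meets the supports of two of them,
\item all their nonzero coordinates have level at least $m$, and
\item the levels of nonzero coordinates of two different vectors differ by at least $2$.
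\end{itemize}

\begin{lemma}\label{lem:separated}
Let $\VV$ be $\XX_0$, $\XX_0^*$ or $\XX_1$. Let $f_1,\dots,f_m\in\VV$ be such that the vectors $z_k=Qf_k$ are separated. Then $\norm{\sum_k\varepsilon_kz_k}_E\approx\sqrt m$ for all signs, and
\[
m\log m\lesssim\Ave\norm{\sum_{k=1}^m\varepsilon_kf_k}^2+\sum_{k=1}^m\norm{f_k}^2.
\]
The constants depend only on $\VV$.
\end{lemma}

\begin{proof}
Put $z=\sum_k\varepsilon_kz_k$. The number $\lambda=\norm{z}_E$ does not depend on the signs, and $1\le\lambda\le m$. If $\kappa(t)=j\ge m$ then $\kappa(t/\lambda)\in\{j,j+1\}$, since $\lambda\le2^{2j+1}$. So no two of the vectors $z_k/\lambda$ share a level.

Fix $k$. Let $c_{jl}$ be the sum of $z_k(\gamma)^2$ over those $\gamma$ at which $z_k$ has level $j$ and $z_k/\lambda$ has level $l$. Define nonnegative numbers by
\[
a_j^2=j^{2\alpha}\sum_lc_{jl},\qquad b_l^2=l^{2\alpha}\sum_jc_{jl},\qquad\beta_k=\sum_lb_l^2.
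\]
Then $c_{jl}\le(jl)^{-\alpha}a_jb_l$ and $\rho_\alpha(z_k)\le\beta_k\le4^\alpha\rho_\alpha(z_k)$. Since $\sum_k\beta_k=\lambda^2\rho_\alpha(z/\lambda)$, we get $\lambda^2\approx m$. When $\alpha=0$ we have exactly $\beta_k=1$ and $\lambda^2=m$. By Lemma~\ref{lem:near},
\begin{align*}
\langle L_\alpha z,\varepsilon_kz_k\rangle-\langle L_\alpha z_k,z_k\rangle
&=\sum_lb_l^2\log\frac\lambda{b_l}-\sum_ja_j^2\log\frac1{a_j}\\
&=\beta_k\log\lambda+\sum_{j,l}c_{jl}\left(j^{2\alpha}\log a_j-l^{2\alpha}\log b_l\right)\\
&=\beta_k\log\lambda+O(1).
\end{align*}

Let $\Omega$ be the map that defines $\VV$. We claim that, for some constants $c,C>0$,
\begin{equation}\label{eq:defect}
\Ave\langle\Omega z,z\rangle-\sum_k\langle\Omega z_k,z_k\rangle\ge c\,m\log m-Cm.
\end{equation}
For $\Omega=L_1$ this follows by summing the previous formula over $k$. For $\Omega=\Omega_0$ we consider the three summands of $\Omega_0$ separately. The map $2L_0$ contributes $2m\log\sqrt m+O(m)$ to the left-hand side. The map $-2\sum_iL_0P_i$ contributes nothing, because each $\Gamma_i$ meets at most one support. For the same reason,
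\[
\KK z=\sum_k\varepsilon_k\left(\KK z_k+(\log\sqrt m)\,z_k\right),
\]
so $S\KK$ contributes $(\log\sqrt m)\sum_k\langle Sz_k,z_k\rangle\ge-m\log\sqrt m$. This gives \eqref{eq:defect}. The case $\Omega=\Omega_0'$ is the same, with $S^*$ in place of $S$.

Each $f_k$ differs from $(\Omega z_k,z_k)$ by an element of $\ker Q$, so by density we may assume that $f_k=(x_k,z_k)$ with $x_k\in c_{00}$. Put $x=\sum_k\varepsilon_kx_k$. Since $\Ave\langle x,z\rangle=\sum_k\langle x_k,z_k\rangle$, the left-hand side of \eqref{eq:defect} equals
\[
\Ave\langle\Omega z-x,z\rangle-\sum_k\langle\Omega z_k-x_k,z_k\rangle\lesssim\Ave\norm{(x,z)}^2+\sum_k\norm{f_k}^2.
\]
As $m\lesssim\sum_k\norm{f_k}^2$, the proof is complete.
\end{proof}

We will use Lemma~\ref{lem:separated} in the following form. The order of the quantifiers in (b) matters: the indices $N_k$ are all fixed before any $r_k$ is chosen.

\begin{proposition}\label{prop:array}
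Let $\VV$ be $\XX_0$, $\XX_0^*$ or $\XX_1$. No bounded family $(f_{N,r})_{N,r\in\NN}$ in $\VV$ has the following two properties, where $z_{N,r}=Qf_{N,r}$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The vectors $z_{N,r}$ have norm one, $(z_{N,r})_{r=1}^\infty$ is weakly null for each $N$, and $\lim_N\sup_r\norm{z_{N,r}}_\infty=0$.
\item There is $C$ such that for all $m$ and all $N_1<\dots<N_m$ there is $r_0$ with
\[
\norm{\sum_{k=1}^m\varepsilon_kf_{N_k,r_k}}\le C\sqrt m+C\norm{\sum_{k=1}^m\varepsilon_kz_{N_k,r_k}}_E
\]
for all $r_0<r_1<\dots<r_m$ and all signs.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that such a family exists. The formula
\[
\mu_{N,r}(\{j\})=j^{2\alpha}\Vert z_{N,r}^{(j)}\Vert_2^2
\]
defines measures on $\NN$ of uniformly bounded mass. We restrict $r$ to an infinite set along which, for every $N$, $\mu_{N,r}$ converges pointwise to a finite measure $\mu_N$. Fix $m\ge2$ and $\delta>0$.

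Put $J_1=m+1$. Given $J_k$, use (a) to choose $N_k$, larger than its predecessors, so that $\mu_{N_k,r}([1,J_k))=0$ for all $r$. Then choose $J_{k+1}>J_k$ with $\mu_{N_k}([J_{k+1}-2,\infty))<\delta$. Once $N_1,\dots,N_m$ are chosen, take $r_0$ from (b) and put $R_1=J_{m+1}$.

We now choose $r_k$, a vector $w_k\in c_{00}$ and an integer $R_{k+1}$, recursively. Take $r_k>r_{k-1}$ so large that
\[
\mu_{N_k,r_k}([J_{k+1}-2,R_k))<\delta\quad\text{and}\quad\rho_\alpha(\chi_{B_k}z_{N_k,r_k})<\delta,
\]
where $B_k$ is the finite union of the sets $\Gamma_i$ that meet the support of one of $w_1,\dots,w_{k-1}$. Delete from $z_{N_k,r_k}$ the coordinates in $B_k$ and those with level in $[J_{k+1}-2,R_k)$. Restricting what is left to a large finite set, we obtain $w_k$ with $\rho_\alpha(z_{N_k,r_k}-w_k)<3\delta$. Finally, choose $R_{k+1}>R_k$ so that all the levels of $w_k$ belong to
\[
[J_k,J_{k+1}-3]\cup[R_k,R_{k+1}-3].
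\]

If $\delta$ is small enough in terms of $m$, then $1/2\le\norm{w_k}_E\le1$, and $z_k=w_k/\norm{w_k}_E$ is within $1/m$ of $z_{N_k,r_k}$. Multiplication by a number in $[1,2]$ lowers each level by at most one, so $z_1,\dots,z_m$ are separated. Since $Q$ is onto, there are $f_k\in\VV$ with $Qf_k=z_k$ and $\norm{f_k-f_{N_k,r_k}}\lesssim1/m$. By (b) and the first part of Lemma~\ref{lem:separated}, $\norm{\sum_k\varepsilon_kf_k}\lesssim\sqrt m$ for all signs. The second part of that lemma then gives $m\log m\lesssim m$, which fails for large $m$.
\end{proof}

\section{Existence of spaces with a bidemocratic basis and no quasi-greedy basis}\label{sect:noQG}\noindent
In this section we answer the question raised in the Introduction.

\begin{theorem}\label{thm:main}
The twisted Hilbert space $\XX_0$ has a bidemocratic Schauder basis with fundamental function equivalent to $\sqrt m$. No infinite-dimensional complemented subspace of $\XX_0$, in particular not $\XX_0$ itself, has a quasi-greedy basis.
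\end{theorem}

We begin with the first assertion.

\begin{proposition}\label{prop:basis}
$\XX_0$ has a Schauder basis with $\udf(m)\approx\udf^*(m)\approx\sqrt m$.
\end{proposition}

\begin{proof}
For $i\ge0$ put $P_{\le i}=P_1+\dots+P_i$ and $\Pi_i(x,z)=(P_{\le i+1}x,P_{\le i}z)$. Using \eqref{eq:block} and the identity $P_{\le i+1}S=SP_{\le i}$, we get
\begin{align*}
P_{\le i+1}\Omega_0z-\Omega_0P_{\le i}z
&=2(P_{\le i}\widetilde Lz-\widetilde LP_{\le i}z)+2(P_{i+1}\widetilde Lz-\widetilde LP_{i+1}z)\\
&\quad+S(P_{\le i}\KK z-\KK P_{\le i}z).
\end{align*}
By \eqref{eq:commute}, this vector has $\ell_2$-norm at most a constant times $\norm{z}_2$. So the projections $\Pi_i$ are uniformly bounded. Consequently, with $\Gamma_0=\emptyset$, the spaces
\[
G_i=\{(x,z)\colon\supp(x)\subseteq\Gamma_{i+1},\ \supp(z)\subseteq\Gamma_i\},\qquad i\ge0,
\]
form a finite-dimensional Schauder decomposition of $\XX_0$. By \eqref{eq:block}, the norm of $G_i$ is equivalent, uniformly in $i$, to the Euclidean norm $(\norm{x}_2^2+\norm{z}_2^2)^{1/2}$.

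The vectors $(\ee_\gamma,0)$ and $(0,\ee_\gamma)$ have biorthogonal functionals $(0,\ee_\gamma)$ and $(-\ee_\gamma,0)$, respectively, and all of these are uniformly bounded. Call $(\ee_\gamma,0)$ \emph{free} if $S^*\ee_\gamma=0$. Let $\xi$ be a signed sum of $m$ distinct vectors $\ee_\gamma$ with $S^*\ee_\gamma=0$. Then $S^*\KK\xi=0$, and $\widetilde L\xi=0$ by \eqref{eq:constant}. Hence $\Omega_0'\xi=0$, and
\[
|(\xi,0)|_{\Omega_0}=|(0,\xi)|_{\Omega_0'}=\sqrt m.
\]
So the free vectors and their functionals form a bidemocratic system.

The only unit vector in $G_0$ is free. For $i\ge1$, the space $G_i$ contains $4^{D_i+1}$ free unit vectors and $2d_i$ others. List the unit vectors that are not free as $(\uu_j)_{j=1}^\infty$, in order of increasing $i$, so that $j\le D_i$ if $\uu_j\in G_i$. We apply Lemma~\ref{lem:shift}(ii) with $\varphi(m)=\sqrt m$ and $l_j=2j$. Since
\[
\sum_{j\le D_i}2^{2j+1}\le4^{D_i+1},
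\]
the free vectors assigned to $\uu_j$ can be taken from the space $G_i$ that contains $\uu_j$. The shifted family satisfies $\udf(m)\approx\udf^*(m)\approx\sqrt m$.

As $\varphi=\varphi^*$, the operators $T_j$ are orthogonal for the Euclidean structure. So the shifted family consists of an orthonormal basis of each $G_i$. Listed in order of increasing $i$, it is a Schauder basis.
\end{proof}

For the second assertion we will show that a quasi-greedy basis can neither approach $\ker Q$ nor stay away from it. The following general lemma is the step that distinguishes quasi-greedy bases from truncation quasi-greedy ones. Its conclusion is a form of failure of Schreier strict singularity (see \cite{ADST}) for the restriction map from $\XX^*$ onto $\YY^*$.

\begin{lemma}\label{lem:obstruction}
Let $\XX$ have finite cotype, and let $\YY$ be a closed subspace of $\XX$. Let $(\yy_n,\yy_n^*)_{n=1}^\infty$ be a quasi-greedy basis of a complemented subspace of $\XX$ such that $\dist(\yy_n,\YY)\to0$. Then there are a constant $C$ and a function $\nu\colon\NN\to\NN$ such that
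\[
\norm{f^*}\le C\norm{f^*|_\YY}
\]
whenever $f^*$ is a linear combination of at most $m$ functionals $\yy_n^*$ with $n>\nu(m)$.
\end{lemma}

\begin{proof}
Let $\WW$ be the closed span of the basis, $P$ the projection onto $\WW$, and $K$ the quasi-greedy constant. Let $b$ be a bound for all $\norm{\yy_n}$ and $\norm{\yy_n^*}$. Given $m$, put $t=1/(8bm)$. By \eqref{eq:TQG} and \eqref{eq:cotype}, there is $R\in\NN$ such that every vector in the unit ball of $\WW$ has at most $R$ coefficients of modulus greater than $t$. Choose $n_0$ with
\[
\dist(\yy_n,\YY)<\frac1{16bR\norm{P}},\qquad n>n_0.
\]
The space $F=\spn(\yy_n^*\colon n\le n_0)\subseteq\WW^*$ is finite-dimensional. So there is $\nu(m)$ such that the restriction of each $g^*\in F$ to $\spn(\yy_n\colon n\le\nu(m))$ has norm at least $\norm{g^*}_{\WW^*}/2$.

Let $f^*$ be as in the statement, normalized so that $\norm{f^*}_{\WW^*}=1$. Its coefficients are at most $b$ in modulus, and $\norm{f^*}_{\XX^*}\le\norm{P}$. For $g^*\in F$ we have $\norm{g^*}_{\WW^*}\le2\norm{f^*-g^*}_{\WW^*}$, so the distance from $f^*$ to $F$ in $\WW^*$ is at least $1/3$. By the Hahn--Banach theorem there is $f\in\WW$ with
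\[
\norm{f}\le1,\qquad f^*(f)\ge\frac14,\qquad\yy_n^*(f)=0\ \text{ for } n\le n_0.
\]
Let $g$ be the sum of the terms $\yy_n^*(f)\yy_n$ with $|\yy_n^*(f)|>t$. Then $\norm{g}\le K$ and $f^*(g)\ge1/4-mbt=1/8$. The sum has at most $R$ terms, all with $n>n_0$, so there is $y\in\YY$ with $\norm{g-y}\le1/(16\norm{P})$. Thus $\norm{y}\le K+1$ and $f^*(y)\ge1/16$. The lemma holds with $C=16(K+1)\norm{P}$.
\end{proof}

We state the next two propositions for both examples, since we will need them again in Section~\ref{sect:noAG}.

\begin{proposition}\label{prop:away}
Let $\VV$ be $\XX_0$ or $\XX_1$, and let $(\yy_n)_{n=1}^\infty$ be a quasi-greedy basis of a complemented subspace of $\VV$. Then $\limsup_n\norm{Q\yy_n}_E>0$.
\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{lem:obstruction} applies with $\YY=\ker Q$. By Lemma~\ref{lem:twisted}(iii), there are $C$ and $\nu$ such that
\begin{equation}\label{eq:iso}
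\norm{f^*}_{\VV^*}\le C\norm{Qf^*}_E
\end{equation}
for every combination $f^*$ of at most $m$ functionals $\yy_n^*$ with $n>\nu(m)$. The sequence $(\yy_n^*)$ is weak$^*$ null, hence weakly null by reflexivity. By \eqref{eq:iso}, $\liminf_n\norm{Q\yy_n^*}_E>0$. So there are an infinite set $M$ and a semi-normalized, disjointly supported sequence $(\xi_n)_{n\in M}$ in $E$ such that $\sum_{n\in M}\norm{Q\yy_n^*-\xi_n}_E<\infty$.

Let $g_{N,r}$ be the sum of the first $N$ functionals $\yy_n^*$ with $n\in M$ and $n>\max\{r,\nu(N)\}$. The numbers $\norm{Qg_{N,r}}_\infty$ are uniformly bounded. The numbers $\norm{Qg_{N,r}}_E$ are bounded away from zero by \eqref{eq:iso}. They tend to infinity with $N$, uniformly in $r$, because $E$ has cotype $2$. Therefore the family
\[
f_{N,r}=\frac{g_{N,r}}{\norm{Qg_{N,r}}_E}\in\VV^*
\]
satisfies condition (a) of Proposition~\ref{prop:array}. By \eqref{eq:iso} it is bounded, and it satisfies (b) with $r_0=\nu(N_1+\dots+N_m)$. Since $\VV^*$ is $\XX_0^*$ or $\XX_1$, this is a contradiction.
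\end{proof}

\begin{proposition}\label{prop:close}
Let $\VV$ be $\XX_0$ or $\XX_1$, and let $(\yy_n)_{n=1}^\infty$ be a sequence in $\VV$ such that $\norm{\sum_{n\in A}\varepsilon_n\yy_n}\lesssim|A|^{1/2}$ for all finite sets $A$ and all signs. Then $\lim_n\norm{Q\yy_n}_E=0$.
\end{proposition}

\begin{proof}
The hypothesis implies that $(\yy_n)$ is weakly null. It is inherited by subsequences and, by convexity, it survives multiplication by bounded scalars. So, if the conclusion fails, we may assume that $\norm{Q\yy_n}_E=1$ for all $n$.

If $\norm{Q\yy_n}_\infty\to0$, the family $f_{N,r}=\yy_{N+r}$ contradicts Proposition~\ref{prop:array}. Hence, after passing to a subsequence and changing signs, there are $\delta>0$ and $\gamma_n\in\Gamma$ with $\langle Q\yy_n,\ee_{\gamma_n}\rangle\ge\delta$. Since $(Q\yy_n)$ is weakly null, we may also assume that no two of the $\gamma_n$ lie in the same set $\Gamma_i$. For $m\ge2$ put
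\[
y=\sum_{n=1}^m\varepsilon_n\yy_n,\qquad w=\sum_{n=1}^m\varepsilon_n\ee_{\gamma_n}.
\]
Then $\norm{y}\lesssim\sqrt m$ and $\Ave\langle Qy,w\rangle\ge\delta m$.

If $\VV=\XX_1$, we have $\norm{w}_{E^*}\approx\sqrt{m/\log m}$. This gives $\delta m\lesssim m/\sqrt{\log m}$, which fails for large $m$.

If $\VV=\XX_0$, we have $\widetilde LSw=0$ by \eqref{eq:constant}, and $\KK Sw=(\log\sqrt m)Sw$. So $\Omega_0'Sw=(\log\sqrt m)w$, and the functional $g=((\log\sqrt m)w,Sw)$ has norm of order $\sqrt m$. Now,
\[
(\log\sqrt m)\Ave\langle Qy,w\rangle=\sum_{n=1}^m[\yy_n,(0,S\ee_{\gamma_n})]-\Ave\,[y,g].
\]
The functionals $(0,S\ee_{\gamma_n})$ are uniformly bounded, so the right-hand side is $O(m)$. We obtain $\delta m\log\sqrt m\lesssim m$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:basis}. Suppose that $(\yy_n,\yy_n^*)_{n=1}^\infty$ is a quasi-greedy basis of a complemented subspace of $\XX_0$. By Propositions~\ref{prop:away} and~\ref{prop:subsequence}, there is an infinite set $M$ such that $\inf_{n\in M}\norm{Q\yy_n}_2>0$ and the system $(\yy_n,\yy_n^*)_{n\in M}$ is bidemocratic.

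This system satisfies $\udf^*(m)\gtrsim\sqrt m$. Indeed, if $(Q\yy_n^*)_{n\in M}$ does not tend to zero in norm, this follows from the parallelogram law in the quotient $\ell_2$. If it does, a subsequence of $(\yy_n^*)_{n\in M}$ is at summable distance from a semi-normalized sequence in the kernel of $Q\colon\XX_0^*\to\ell_2$. That kernel is isomorphic to $\ell_2$, and the parallelogram law applies there.

By bidemocracy, $\udf(m)\lesssim\sqrt m$. Proposition~\ref{prop:close} now shows that $(Q\yy_n)_{n\in M}$ tends to zero in norm, contrary to the choice of $M$.
\end{proof}

\begin{remark}
Like every twisted Hilbert space, $\XX_0$ has type $p$ for all $p<2$ and cotype $q$ for all $q>2$ \cite{ELP}. So no hypothesis of this form makes the existence of a bidemocratic Schauder basis sufficient for that of a quasi-greedy basis. The word ``complemented'' cannot be removed from Theorem~\ref{thm:main}, since $\XX_0$ contains $\ell_2$.
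\end{remark}

\section{Existence of spaces with a quasi-greedy basis and no almost greedy basis}\label{sect:noAG}\noindent
In a direct sum such as $\ell_p\oplus\ell_q$, the method of \cite{DKK} restores democracy by absorbing one summand into the other. In $\XX_1$ the subspace and the quotient also have different fundamental functions, but Proposition~\ref{prop:away} rules out such an absorption.

\begin{theorem}\label{thm:noAG}
The superreflexive space $\XX_1$ has a quasi-greedy Schauder basis. No infinite-dimensional complemented subspace of $\XX_1$ has an almost greedy basis.
\end{theorem}

To prove the first assertion we need to know that thresholding $z$ and $L_1z$ at the same height selects almost the same part of $L_1z$. This is why the levels were chosen to be wider and wider on a logarithmic scale.

\begin{lemma}\label{lem:threshold}
There is a constant $C$ with the following property. Let $z\in c_{00}$ with $\norm{z}_{E_1}=1$, let $v=L_1z$, and let $t>0$. If
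\[
D=\{\gamma\in\Gamma\colon|z(\gamma)|\le t<2|v(\gamma)|\},
\]
then $\norm{\chi_Dv}_{E_{-1}}\le C$.
\end{lemma}

\begin{proof}
With the notation of \eqref{eq:L}, $v$ is the sum of the disjointly supported vectors $v_j=j^2\log(1/a_j)z^{(j)}$, and $\norm{v_j}_2=ja_j|\log a_j|$. Call $j$ \emph{light} if $a_j\le2^{-j}$, and \emph{heavy} otherwise. For light $j$ we have $\norm{v_j}_{E_{-1}}\lesssim\norm{v_j}_2\lesssim j2^{-j/2}$. So the total contribution of the light levels is bounded.

Let $j$ be heavy. Then $|\log a_j|\lesssim j$, so for some absolute constant $C_1$,
\[
\norm{v_j}_\infty\le C_1j^32^{-(j-1)^2}.
\]
Hence every nonzero coordinate of $v_j$ has level at least a constant times $j$, and
\[
\rho_{-1}(v_j)\lesssim j^{-2}\norm{v_j}_2^2=a_j^2\log^2a_j\lesssim1.
\]
Thus $\norm{v_j}_{E_{-1}}\lesssim1$.

It remains to bound the number of heavy $j$ for which $D$ meets the support of $v_j$. If $l$ and $j$ are two such indices and $j\ge l+2$, then
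\[
2^{-l^2}<t<2C_1j^32^{-(j-1)^2}.
\]
This gives $2^{2j-3}<2C_1j^3$, so $j$ is below an absolute constant. Hence the number of such indices is uniformly bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noAG}]
By \eqref{eq:commute}, the projections $(x,z)\mapsto(\chi_Bx,\chi_Bz)$, $B\subseteq\Gamma$, are uniformly bounded on $\XX_1$. Moreover, $L_1\ee_\gamma$ is a fixed multiple of $\ee_\gamma$. So, for any enumeration of $\Gamma$, the vectors $(\ee_\gamma,0)$ and $(0,\ee_\gamma)$, listed in pairs, form a semi-normalized Schauder basis.

Let us prove that it is quasi-greedy. By density, and by a small perturbation to break ties, it is enough to consider $f=(x,z)\in c_{00}\times c_{00}$ and $t>0$, and to show that
\[
\norm{(\chi_Ax,\chi_Bz)}\lesssim\norm{f},\qquad\text{where } A=\{|x|>t\},\ B=\{|z|>t\}.
\]
This is clear if $z=0$. Otherwise we may assume by homogeneity that $\norm{z}_{E_1}=1$, so that $\norm{f}\gtrsim1$. Since $\norm{(\chi_Bx,\chi_Bz)}\lesssim\norm{f}$, we only have to estimate $(\chi_A-\chi_B)x$ in $E_{-1}$.

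Put $v=L_1z$ and $u=x-v$, and let $D$ be as in Lemma~\ref{lem:threshold}. On $B\setminus A$ we have $|x|\le|z|$. At each point of $A\setminus B$, either $|x|\le2|u|$, or else $|x|\le2|v|$ and the point belongs to $D$. Consequently
\[
|(\chi_A-\chi_B)x|\le|z|+2|u|+2\chi_D|v|.
\]
Each of the three terms has $E_{-1}$-norm at most a constant times $\norm{f}$, as required.

Suppose now that $(\yy_n,\yy_n^*)_{n=1}^\infty$ is an almost greedy basis of the range of a projection $P$ on $\XX_1$. By Proposition~\ref{prop:subsequence} it is bidemocratic. The dual of a bidemocratic quasi-greedy basis is quasi-greedy (\cite[Theorem 5.4]{DKKT}; see \cite[Theorem 3.16]{AABBL} for general bases). Quasi-greedy bases are total \cite[Corollary 4.5]{AABW}. So, by reflexivity, $(\yy_n^*)$ is a quasi-greedy basis of the range of $P^*$, which is a complemented subspace of $\XX_1^*=\XX_1$.

Proposition~\ref{prop:away}, applied to $(\yy_n^*)$, gives $\limsup_n\norm{Q\yy_n^*}_{E_1}>0$. Since $E_1$ has cotype $2$, it follows that $\udf^*(m)\gtrsim\sqrt m$, and so $\udf(m)\lesssim\sqrt m$. By Proposition~\ref{prop:close}, $\norm{Q\yy_n}_{E_1}\to0$. This contradicts Proposition~\ref{prop:away}, applied to $(\yy_n)$.
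\end{proof}

By Corollary~\ref{cor:equiv}, $\XX_1$ also has a bidemocratic basis. Thus a space can have a quasi-greedy basis and a bidemocratic basis without having a basis with both properties. We can now complete the picture announced in the Introduction.

\begin{corollary}
The implications in \eqref{eq:map} hold for every separable Banach space of nontrivial type. None of the three one-way implications can be reversed, even for superreflexive spaces with a Schauder basis.
\end{corollary}

\begin{proof}
The one-way implications hold for individual bases, and the equivalence is Corollary~\ref{cor:equiv}. For $1<p<q<\infty$ the space $\ell_p\oplus\ell_q$ has an almost greedy basis \cite{DKK}. It has no greedy basis, because each of its unconditional bases splits into a basis of a copy of $\ell_p$ and a basis of a copy of $\ell_q$ \cite{EW}. The other two implications are strict by Theorems~\ref{thm:noAG} and~\ref{thm:main}.
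\end{proof}

\begin{remark}\label{rem:KP}
The weakest property in \eqref{eq:map} can fail as well, as the Kalton--Peck space $Z_2$ shows. We use three facts from \cite{KP}. The space $Z_2$ is isomorphic to its dual. It has no complemented copy of $\ell_2$. Each of its normalized basic sequences has a subsequence equivalent to the unit vectors either of $\ell_2$ or of the Orlicz space of $t^2\log^2t$, whose fundamental function grows as $\sqrt m\log m$.

The vectors and the functionals of a bidemocratic system in $Z_2$ would be weakly null. After passing to a subsequence, both would be of one of these two kinds, and bidemocracy would force both to be equivalent to the unit vectors of $\ell_2$. Then $f\mapsto\sum_n\xx_n^*(f)\xx_n$ would be a bounded projection onto a copy of $\ell_2$. Hence, by Corollary~\ref{cor:equiv}, $Z_2$ has no truncation quasi-greedy basis.
\end{remark}

\end{document}
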